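\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\EE}{{\rm E}}
\newcommand{\trans}{{\sf T}}
\newcommand{\probto}{\overset{\mathbb P}{\longrightarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Phase transitions of spiked random matrix models\\ in rate-limited sensor networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A failure that adds a rank-one term of strength $\omega$ to the covariance of $N$ sensors is revealed by the leading eigenvector of $n$ samples exactly when $\omega>\sqrt{c}$, with $c=\lim N/n$. This presupposes that the samples are gathered at one place. We determine what the threshold becomes when each sensor sees only its own measurements and may transmit $\beta N$ nats. If the sensors encode separately, the threshold over all codes is $\omega^2\max_{t\leq 1/c}t(1-e^{-2\beta/t})^2=1$, for every $\omega$, $c$ and $\beta$. If they may interact for any number of rounds and have enough samples, the critical rate is equivalent to $1/(4\omega^2)$ for weak failures, and two rounds attain it. Below these thresholds, every estimator is asymptotically orthogonal to the failure direction and every test with exponentially small false alarm rate has vanishing power. Above them, Gaussian quantization followed by a spectral method detects and localizes the failure.
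\end{abstract}

\section{Introduction}

Many failures of a large sensor network leave each individual reading almost unchanged and show only in the correlations between sensors. Couillet and Hachem \cite{CH} model such failures as small rank perturbations of the covariance matrix, that is, by the spiked model of Johnstone \cite{Joh}. They detect the failure from an extreme eigenvalue of the sample covariance matrix and localize it from the associated eigenvector. For $N$ sensors, $n$ samples and a spike $\omega>0$, their method requires the separation condition $\omega>\sqrt{N/n}$, which is the phase transition of \cite{BBP,BS,Paul}. For an unstructured failure direction, no test is consistent below this threshold \cite{OMH,PWBM}.

These results assume that the decision unit holds all $Nn$ measurements. In an actual network, each sensor holds one row of the data matrix and reports it over a link of finite capacity. The quantity to be budgeted is then the number of bits per sensor, and one would like to know the smallest number for which diagnosis is possible, whatever the codes and the decision rule. This is a problem of multiterminal inference \cite{AC,ZB,HA}, an area where exact answers are scarce for dependent observations. The Gaussian CEO problem \cite{Ooh} is solved, but the covariance is known there. The closest sharp result is due to Hadar, Liu, Polyanskiy and Shayevitz \cite{HLPS}: two parties exchanging $B$ nats can estimate a scalar correlation with minimax squared error $(1+o(1))/(2B)$, and no better. Minimax bounds for covariance matrices whose coordinates are split between agents are given in \cite{RYMA,TH}, while \cite{BGMNW,DH} treat the different situation where the samples are split. To our knowledge, no earlier work locates a phase transition under rate constraints on the sensors, or shows that there is one.

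We give two results. Let $N/n\to c$ and let each sensor transmit $\beta N$ nats. When the sensors encode separately, Theorem \ref{th:par} shows that the separation condition must be replaced by
\begin{equation*}
\omega^2\max_{0<t\leq 1/c}t\,(1-e^{-2\beta/t})^2>1 .
\end{equation*}
The converse holds for arbitrary encoders, so that binning, lattice codes and data-dependent sample selection cannot lower the threshold. When the sensors hear one another and interact without restriction, Theorem \ref{th:int} shows that the critical rate is $(1+O(\sqrt\omega))/(4\omega^2)$ for small $\omega$ and $c<\omega^4$. Thus one nat per sensor is worth $0.8145\ldots$ unquantized samples without interaction and, for weak failures, four samples with it. The constant four is what \cite{HLPS} gives for a single pair of sensors. The difficulty is to show that $N$ sensors acting jointly gain nothing more, and that below the threshold they achieve no correlation at all with the failure direction.

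Both converses start from an inequality for two samples of the posterior distribution, which is an entropic form of the second moment method used in \cite{PWBM}. We then reveal a little extra information in order to decorrelate conditional laws. This is the pinning idea of \cite{Mon,RT,Eld}. For separate encoders, we combine it with Sudakov's theorem on projections \cite{Sud} and Cram\'er's decomposition theorem \cite{Cra} to show that every encoder acts as a mixture of Gaussian quantizers. For interactive protocols, we pin along directions drawn from the posterior itself, and we bound the spectral norm of the revealed noise by reverse hypercontractivity \cite{Bor}.

Section \ref{sec:model} describes the model and the protocols. Section \ref{sec:main} states the two theorems and proves their converse parts. Section \ref{sec:app} gives the matching algorithms, and Section \ref{sec:concl} lists what remains open. The technical lemmas are proved in the Appendix.

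{\it Notations:} Logarithms are natural. We write $x\cdot y$ and $\|x\|$ for the Euclidean product and norm, $\|A\|$ and $\|A\|_F$ for the spectral and Frobenius norms, and $\langle A,B\rangle=\tr A^\trans B$. The standard Gaussian measure on $\RR^n$ is $\gamma$, and a standard Gaussian matrix has independent $\mathcal N(0,1)$ entries. Relative entropy and mutual information are denoted $\KL(\cdot\|\cdot)$ and $I(\cdot\,;\cdot)$. Constants $C$ do not depend on $N$, and all bounds are meant for $N$ large.

\section{Detection and localization over rate-limited links}
\label{sec:model}

\subsection{Failure model}

Sensor $j$ records a vector $x_j\in\RR^n$, which forms row $j$ of $X\in\RR^{N\times n}$. With $Z$ standard Gaussian, the hypotheses are
\begin{equation*}
\mathcal H_0:\ X=Z,\qquad\qquad \mathcal H_1:\ X=\sqrt\omega\,uv^\trans+Z .
\end{equation*}
Here $v\sim\gamma$ is a disturbance independent of $Z$, and the unknown unit vector $u\in\RR^N$ describes how it reaches the sensors. Under $\mathcal H_1$, the columns of $X$ are independent with law $\mathcal N(0,I_N+\omega uu^\trans)$. This is the real version of the sudden parameter change model of \cite{CH}, with white nominal readings.

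\subsection{Communication protocols}

All parties share a random seed, independent of the data. Their computing power is unlimited.

In a {\it parallel protocol of rate $\beta$}, sensor $j$ sends one message. It is a function of $x_j$ and of the seed, with values in a set of at most $e^{\beta N}$ elements.

In an {\it interactive protocol of rate $\beta$}, bits are written one at a time on a public board. The seed and the board determine which sensor writes next, or whether the protocol stops. Each bit is a function of the writer's record, the seed and the board. No sensor ever writes more than $\beta N/\log 2$ bits. This covers any feedback from the decision unit, and any number of rounds.

In both cases, the decision unit observes the transcript $\Pi$, made of the seed and all messages.

\subsection{Detection and localization}

From $\Pi$, the decision unit computes a test of $\mathcal H_0$ and a unit vector $\hat u$. Fix one of the two classes of protocols and a rate $\beta$.

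We call diagnosis {\it feasible} if there are $\epsilon>0$ and a sequence of protocols, tests and estimators with the following properties. The false alarm rate is at most $e^{-\epsilon N}$. For every sequence of unit vectors $u$ with $\max_j|u_j|\to0$, the probability under $\mathcal H_1$ that the test rejects $\mathcal H_0$ and that $(\hat u\cdot u)^2\geq\epsilon$ tends to one.

We call diagnosis {\it impossible} if the following holds for $u$ uniform on $\{\pm N^{-1/2}\}^N$ and for every sequence of protocols. Every test with exponentially small false alarm rate has power tending to zero, and every estimator satisfies $\EE(\hat u\cdot u)^2\to0$.

\section{Main results}
\label{sec:main}

\subsection{Notations, assumptions and basic results}

The first assumption below is in force throughout. The second is used for the converses only.
\begin{description}
\item[{\bf A1}] $N/n\to c\in(0,\infty)$, while $\omega>0$ and $\beta>0$ are fixed.
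\item[{\bf A2}] $u=\sigma/\sqrt N$, with $\sigma$ uniform on $\{\pm1\}^N$ and independent of $(v,Z)$.
\end{description}
We write $\PP$ and $\EE$ for the law under $\mathcal H_1$ and {\bf A2}, and $\PP_0$ and $\EE_0$ for the law under $\mathcal H_0$. We set
\begin{equation*}
\theta=\omega/N,\qquad a_j=\sqrt\theta\,\sigma_jv,
\end{equation*}
so that $x_j\sim\mathcal N(a_j,I_n)$ given $(\sigma,v)$. By {\bf A1}, $\EE\exp(C\theta\|v\|^2)$ is bounded for every fixed $C$.

Let $D$ be the relative entropy of the law of $\Pi$ under $\PP$ with respect to its law under $\PP_0$. A test with false alarm rate $e^{-\epsilon N}$ has power at most $(D+\log2)/(\epsilon N)$. For detection, it therefore suffices to prove that $D=o(N)$. Adding information to $\Pi$ can only increase $D$.

Given the seed, the data that produce a given transcript form a product set $A_1\times\cdots\times A_N$. Hence, under $\PP_0$ and given $\Pi$, the $x_j$ are independent. We denote their conditional laws by $\mu_j$. For a probability measure $\mu$ on $\RR^n$, put
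\begin{equation*}
M_\mu(h)=\int e^{h\cdot x}\,d\mu(x),\qquad f_\mu(h)=M_\mu(h)e^{-\|h\|^2/2}.
\end{equation*}
If the $x_j$ are independent $\mathcal N(h_j,I_n)$ vectors, then the density of $\Pi$ with respect to its law under $\PP_0$ is
\begin{equation}
\label{eq:prod}
\prod_{j=1}^Nf_{\mu_j}(h_j),
\end{equation}
and the law of $x_j$ given $\Pi$ is proportional to $e^{h_j\cdot x}d\mu_j(x)$. These facts remain true if each sensor also reports an independent noisy observation of its own record.

Let $\vartheta$ stand for either $v$ or $(\sigma,v)$, and let $L_\vartheta$ be the density of $\Pi$ given $\vartheta$. All densities of $\Pi$ are taken with respect to its law under $\PP_0$. A {\it replica} $\vartheta'$ is a sample from the law of $\vartheta$ given $\Pi$, independent of everything else given $\Pi$. In particular, $(\vartheta',\Pi)$ has the same law as $(\vartheta,\Pi)$.

\begin{lemma}
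\label{lm:rep}
For any family of positive probability densities $R_{\vartheta,\vartheta'}$,
\begin{equation*}
D+I(\vartheta;\vartheta')\leq\EE\log\frac{L_\vartheta(\Pi)L_{\vartheta'}(\Pi)}{R_{\vartheta,\vartheta'}(\Pi)} .
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Let $L$ be the density of $\Pi$ under $\PP$, so that $D=\EE\log L$. With respect to the product of the two priors and of the null law of $\Pi$, the triple $(\vartheta,\vartheta',\Pi)$ has density $L_\vartheta L_{\vartheta'}/L$. Its relative entropy with respect to the law of density $R$ is at least that of the $(\vartheta,\vartheta')$ marginals, which is $I(\vartheta;\vartheta')$.
\end{IEEEproof}

We shall use the following compactness argument twice.

\begin{remark}
\label{rk:reg}
Call a sequence $\eta_N$ of random probability measures on $\RR^d$ {\it regular} if $\int e^{t\|\xi\|}d\eta_N(\xi)$ is bounded in $L^p$ for all finite $t$ and $p$. Such a sequence is tight. Along a subsequence where it converges in law, the values of its Laplace transform and of the derivatives of this transform converge jointly with it. These values are bounded in every $L^p$, and so is the reciprocal of the Laplace transform, because $1/M(h)\leq M(-h)$. Consequently, if a polynomial in these quantities and in logarithms of the Laplace transform vanishes almost surely for every limit point, then it tends to zero in $L^1$.
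\end{remark}

\subsection{Parallel protocols}
\label{sec:par}

Define the continuous function
\begin{equation*}
\kappa(c,\beta)=\max_{0<t\leq1/c}t\,(1-e^{-2\beta/t})^2 .
\end{equation*}

\begin{theorem}
\label{th:par}
For parallel protocols of rate $\beta$, diagnosis is feasible if $\omega^2\kappa(c,\beta)>1$ and impossible if $\omega^2\kappa(c,\beta)<1$.
\end{theorem}

As $\beta\to\infty$, we recover the condition $\omega>\sqrt c$. The ratio $(1-e^{-2R})^2/R$ is maximal at the positive root $R_\star\simeq0.628$ of $e^{2R}=1+4R$, where it equals $\kappa_\star\simeq0.8145$. With $r_\star=1-e^{-2R_\star}\simeq0.715$, solving $\omega^2\kappa=1$ gives the following.

\begin{corollary}
\label{co:par}
For $\omega>\sqrt c$, the critical rate of parallel protocols is
\begin{equation*}
\beta_{\rm par}=
\begin{cases}
-\dfrac1{2c}\log\Bigl(1-\dfrac{\sqrt c}{\omega}\Bigr) & \text{if } \sqrt c\geq r_\star\omega,\\[2ex]
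\dfrac1{\kappa_\star\omega^2} & \text{if } \sqrt c\leq r_\star\omega .
\end{cases}
\end{equation*}
\end{corollary}

Feasibility is proved in Section \ref{sec:app}. In the rest of this subsection, we assume $\omega^2\kappa(c,\beta)<1$ and prove the converse.

\subsubsection{Pinning}
Since $D$ is an average over the seed, we may take the protocol deterministic. Fix $\delta>0$ small enough that $\kappa_\delta=\kappa(c,\beta+\delta/c)$ satisfies $\omega^2\kappa_\delta<1$. Let $s_0,\ldots,s_N$ be uniform on $[0,\delta]$ and $g_0,\ldots,g_N\sim\gamma$, all independent. The {\it report} of sensor $j$ now consists of its message, of $s_j$ and of $\sqrt{s_j}x_j+g_j$. We let $\Pi$ consist of the $N$ reports, of $s_0$ and of $\sqrt{s_0}v+g_0$. Under $\PP_0$, this last vector is replaced by $g_0$.

Let $v'$ be a replica, $a=\sqrt\theta v$ and $a'=\sqrt\theta v'$. With $\bar f_\mu(h)=\frac12(f_\mu(h)+f_\mu(-h))$, the density $L_v$ is $\prod_j\bar f_{\mu_j}(a)$ times the Gaussian likelihood ratio of the last vector. Put
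\begin{equation*}
K_j(v,v')=\EE_0[\bar f_{\mu_j}(a)\bar f_{\mu_j}(a')],\qquad K=\frac1N\sum_jK_j,
\end{equation*}
where $v,v'$ are held fixed in the expectation. The reports are independent under $\PP_0$, so $L_vL_{v'}e^{-s_0v\cdot v'}/\prod_jK_j$ is a probability density. Lemma \ref{lm:rep} and Jensen's inequality give
\begin{equation}
\label{eq:par1}
D+I(v;v')\leq\delta n+N\,\EE\log K(v,v').
\end{equation}

To study $K$, we introduce a {\it test sensor}, independent of $(v,v',\Pi)$. It draws a uniform index $j$ and a vector $x\sim\gamma$, and outputs $j$ together with the report that sensor $j$ would make on $x$. Let $\mu$ be the law of $x$ given this output, and let $\EE_{\rm t}$ denote expectation over the test sensor alone. Then $K=\EE_{\rm t}[\bar f_\mu(a)\bar f_\mu(a')]$. Define the independent random matrices
\begin{equation*}
Q=I_n-\Cov(\mu),\qquad W=I_n-\Cov(v\mid\Pi).
\end{equation*}
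If $\Gamma_s$ is the conditional covariance of a Gaussian vector given some side information and an observation in white Gaussian noise at signal-to-noise ratio $s$, then $\frac d{ds}\EE\tr\Gamma_s=-\EE\tr\Gamma_s^2$ (see e.g. \cite{Eld}). Integrating over $[0,\delta]$,
\begin{equation}
\label{eq:pin}
\EE\|I_n-Q\|_F^2\leq n/\delta,\qquad\EE\|I_n-W\|_F^2\leq n/\delta .
\end{equation}

\subsubsection{Reduction to Gaussian quantizers}
The first lemma states that an arbitrary encoder has the likelihood structure of a Gaussian channel. It is proved in Appendix \ref{anx:gauss}.

\begin{lemma}
\label{lm:gauss}
For all signs $\tau,\tau'\in\{\pm1\}$,
\begin{equation*}
\log\frac{f_\mu(\tau a)f_\mu(\tau'a')}{f_\mu(\tau a+\tau'a')}-\tau\tau'\theta\langle Q,W\rangle\probto0 .
\end{equation*}
\end{lemma}

The matrix $Q$ need not be positive, and its norm is not sharply controlled by the rate. The second lemma, proved in Appendix \ref{anx:types}, shows that only a well-behaved part of $Q$ matters.

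\begin{lemma}
\label{lm:types}
For every $\epsilon>0$, there exist a function $\bar Q$ of the output of the test sensor and a function $\bar W$ of $\Pi$, each taking a bounded number of matrix values, such that
\begin{enumerate}
\item[(i)] $\EE\min\{1,\theta|\langle Q,W\rangle-\langle\bar Q,\bar W\rangle|\}\leq\epsilon$;
\item[(ii)] $\|\bar Q\|_F^2\leq N\kappa_\delta+o(N)$ and $\|\bar W\|_F^2\leq n+o(N)$, uniformly over their values;
\item[(iii)] $I(v;v')\geq\frac12\EE\|\bar W\|_F^2-o(N)$.
\end{enumerate}
\end{lemma}

\subsubsection{End of the proof}
Put $\phi=\theta\langle\bar Q,\bar W\rangle$. By (ii), $|\phi|\leq\omega/c+o(1)$. The three values of $f_\mu$ in Lemma \ref{lm:gauss} are bounded in every $L^p$, since $\EE_{\rm t}f_\mu(h)^p\leq e^{p^2\|h\|^2/2}$. For positive numbers, $|x-y|\leq\min\{1,|\log(x/y)|\}\max\{x,y\}$. Lemma \ref{lm:gauss}, (i) and the Cauchy--Schwarz inequality therefore give
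\begin{equation}
\label{eq:par2}
\EE\Bigl|K-\frac14\sum_{\tau,\tau'}\EE_{\rm t}\bigl[f_\mu(\tau a+\tau'a')e^{\tau\tau'\phi}\bigr]\Bigr|\leq C\sqrt\epsilon+o(1),
\end{equation}
with $C$ independent of $\epsilon$.

We next remove the weight $f_\mu(h)$, where $h=\tau a+\tau'a'$. Let $\mathcal E$ be the event that $\bar Q$ takes a given value. Put $F(x)=\PP(\mathcal E\mid x)$ and
\begin{equation*}
d(h)=\EE_{\rm t}[(f_\mu(h)-1)1_{\mathcal E}]=\int F(x)\bigl(e^{h\cdot x-\|h\|^2/2}-1\bigr)d\gamma(x).
\end{equation*}
Multiply by the sign of $d(h)$, average over $h$, and apply the Cauchy--Schwarz inequality in $x$. This gives $(\EE|d(h)|)^2\leq\EE|e^{h\cdot\tilde h}-1|$, with $\tilde h$ an independent copy of $h$. The right side tends to zero, because $\EE hh^\trans\preceq4\theta I_n$ and $\|h\|^2$ has bounded exponential moments. Since $\bar Q$ takes a bounded number of values, \eqref{eq:par2} becomes
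\begin{equation*}
\EE|K-\EE_{\rm t}\cosh\phi|\leq C\sqrt\epsilon+o(1).
\end{equation*}
Now $1\leq\cosh\phi\leq\exp(\frac12\theta^2\|\bar Q\|_F^2\|\bar W\|_F^2)$. By (ii),
\begin{equation*}
N\,\EE\log K\leq\frac{\omega^2\kappa_\delta}2\EE\|\bar W\|_F^2+C\sqrt\epsilon N+o(N).
\end{equation*}
We insert this bound and (iii) in \eqref{eq:par1}, and obtain $D\leq\delta n+C\sqrt\epsilon N+o(N)$. The same bound holds for the original transcript. Letting $\epsilon\to0$ and then $\delta\to0$ proves that $D=o(N)$.

It remains to rule out localization. Suppose that some protocol has $\EE(\hat u\cdot u)^2\geq2q>0$ along a subsequence. Give the sensors $m=\lfloor\epsilon N\rfloor$ further independent samples $\tilde X$. By Lemma \ref{lm:sim} below, $m$ more nats per sensor suffice to deliver $\tilde Y=\tilde X+\Xi$ with $\Xi$ standard Gaussian, up to an exponentially small error in total variation. Given $(u,\hat u)$, the statistic $\|\tilde Y^\trans\hat u\|^2$ is a $\chi^2_m$ variable multiplied by $2$ under $\mathcal H_0$, and by $2+\omega(\hat u\cdot u)^2$ under $\mathcal H_1$. Comparing it with $(2+\omega q/2)m$ gives a test with exponentially small false alarm rate and power at least $q-o(1)$. For small $\epsilon$, the enlarged system still satisfies $\omega^2\kappa<1$, so this contradicts $D=o(N)$. The converse part of Theorem \ref{th:par} is proved.

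\subsection{Interactive protocols}
\label{sec:int}

\begin{theorem}
\label{th:int}
Consider interactive protocols of rate $\beta$, with $0<\omega<1$.
\begin{enumerate}
\item[(i)] For every $c$, diagnosis is impossible if
\begin{equation}
\label{eq:cond}
2\omega\Bigl(\sqrt\beta+\sqrt{\log(4/\omega)}\Bigr)<1-\omega .
\end{equation}
\item[(ii)] There are absolute constants $\omega_0,C_0>0$ such that diagnosis is feasible in two rounds if $\omega\leq\omega_0$, $c<\omega^4$ and $4\omega^2\beta\geq1+C_0\sqrt\omega$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $\beta_{\rm int}$ be the infimum of the rates at which diagnosis is feasible by interactive protocols. As $\omega\to0$, uniformly in $c<\omega^4$,
\begin{equation*}
\beta_{\rm int}=\frac{1+O(\sqrt\omega)}{4\omega^2},\qquad\frac{\beta_{\rm par}}{\beta_{\rm int}}\to\frac4{\kappa_\star}\simeq4.91 .
\end{equation*}
\end{corollary}

Part (ii) is proved in Section \ref{sec:app}. We prove part (i) from two lemmas, established in Appendices \ref{anx:pin} and \ref{anx:norm}. Let $(\sigma',v')$ be a replica, $u'=\sigma'/\sqrt N$ and $a'_j=\sqrt\theta\sigma'_jv'$. Write $M_j=M_{\mu_j}$ and $\bar x_j(h)=\nabla\log M_j(h)$, so that $\bar x_j(a_j)=\EE[x_j\mid\sigma,v,\Pi]$.

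\begin{lemma}
\label{lm:pin}
Every interactive protocol can be continued, at a cost of $o(N)$ bits per sensor, in such a way that the continued protocol satisfies
\begin{align}
\sum_j\EE\Bigl|\log\frac{M_j(a_j+a'_j)}{M_j(a_j)M_j(a'_j)}\Bigr|&=o(N),\label{eq:pin1}\\
\sum_j\EE\bigl|a'_j\cdot(\bar x_j(a_j)-\bar x_j(0))\bigr|&=o(N).\label{eq:pin2}
\end{align}
\end{lemma}

The noise matrix has norm about $\sqrt n+\sqrt N$. The next lemma shows that, in the part of it which a protocol can reveal, the number of samples $n$ is replaced by $2\beta N$.

\begin{lemma}
\label{lm:norm}
For every interactive protocol of rate $\beta+o(1)$, the matrix $\bar Z=\EE[Z\mid\Pi]$ satisfies
\begin{equation*}
\EE(\|\bar Z\|^2-zN)_+=o(N),\qquad z=\frac{2\bigl(\sqrt\beta+\sqrt{\log(4/\omega)}\bigr)^2}{(1-\omega)^2}.
\end{equation*}
\end{lemma}

It suffices to treat the continued protocol. Put
\begin{equation*}
\rho=u\cdot u',\qquad G=\EE[uu^\trans\mid\Pi],\qquad H=\EE[uv^\trans\mid\Pi].
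\end{equation*}
Then $\EE\rho^2=\EE\|G\|_F^2$ and $\EE[\rho\,v\cdot v']=\EE\|H\|_F^2$, while $G\succeq0$ and $\tr G=1$.

If $\sigma$ and $\sigma'$ were independent, each of the $N+1$ values $r$ of $\rho$ would have probability at most $e^{-Nr^2/2}$. The variational formula for relative entropy thus gives $I(\sigma;\sigma')\geq\frac N2\EE\rho^2-\log(N+1)$. Apply Lemma \ref{lm:rep} with $\vartheta=(\sigma,v)$ and $R=\prod_jf_{\mu_j}(a_j+a'_j)$, which is a density by \eqref{eq:prod}. Using \eqref{eq:pin1} and $\sum_ja_j\cdot a'_j=\omega\rho\,v\cdot v'$, we obtain
\begin{equation}
\label{eq:A}
D+\frac N2\EE\|G\|_F^2\leq\omega\,\EE\|H\|_F^2+o(N).
\end{equation}

Inequality \eqref{eq:A} says that knowledge of $u$ requires knowledge of $v$. We now prove a bound in the opposite direction. Since $\EE[v\mid\sigma,X]=\sqrt\omega X^\trans u/(1+\omega)$,
\begin{equation*}
(1+\omega)\EE\|H\|_F^2=\sqrt\omega\,\EE[\rho\,u^\trans Xv']=\sum_j\EE\bigl[\rho\,\sigma_j\sigma'_j\,a'_j\cdot\bar x_j(a_j)\bigr].
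\end{equation*}
Let $a''_j$ be built from a further replica. Applying \eqref{eq:pin2} twice, we may replace $\bar x_j(a_j)$ by $\bar x_j(a''_j)$, with a total error $o(N)$. Given $\Pi$, the vectors $\bar x_j(a''_j)$ average to the rows of $\EE[X\mid\Pi]=\bar Z+\sqrt\omega H$. Hence
\begin{equation*}
(1+\omega)\EE\|H\|_F^2=\sqrt\omega\,\EE\langle G(\bar Z+\sqrt\omega H),H\rangle+o(N).
\end{equation*}
We have $\langle GH,H\rangle\leq\|H\|_F^2$ and $2\sqrt\omega\langle G\bar Z,H\rangle\leq\|H\|_F^2+\omega\|\bar Z\|^2\|G\|_F^2$. As $\|G\|_F\leq1$, Lemma \ref{lm:norm} yields
\begin{equation}
\label{eq:B}
\EE\|H\|_F^2\leq\omega zN\,\EE\|G\|_F^2+o(N).
\end{equation}
Combining \eqref{eq:A} and \eqref{eq:B},
\begin{equation*}
D+\frac N2(1-2\omega^2z)\,\EE\|G\|_F^2\leq o(N).
\end{equation*}
Condition \eqref{eq:cond} is exactly $2\omega^2z<1$. Therefore $D=o(N)$, and every estimator satisfies $\EE(\hat u\cdot u)^2\leq\EE\|G\|_F\to0$. This proves Theorem \ref{th:int}(i).

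\section{Application}
\label{sec:app}

We now describe algorithms that attain the two thresholds. We use two classical facts on spiked matrices \cite{BS,Paul,BGN}.
\begin{description}
\item[{\bf F1}] For $m$ samples of $\mathcal N(0,I_N+\ell uu^\trans)$ with $N/m\to c'$ and $\ell>\sqrt{c'}$, the largest eigenvalue of the sample covariance matrix converges in probability to $(1+\ell)(1+c'/\ell)>(1+\sqrt{c'})^2$. The squared projection of its eigenvector on $u$ converges to $(1-c'/\ell^2)/(1+c'/\ell)$.
\item[{\bf F2}] If $\Xi$ is $N\times N$ standard Gaussian and $\ell>1$, the largest eigenvalue of $\ell uu^\trans+(\Xi+\Xi^\trans)/\sqrt{2N}$ converges in probability to $\ell+1/\ell$.
\end{description}
For $\ell=0$, these eigenvalues exceed $(1+\sqrt{c'})^2$ and $2$, respectively, by a fixed amount with exponentially small probability \cite{DS}.

\subsection{Gaussian quantization}

The sensors imitate a Gaussian channel by rejection sampling, as in \cite{HJMR}.

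\begin{lemma}
\label{lm:sim}
Fix $S,\epsilon>0$. A sensor holding $x\in\RR^d$ with $\|x\|^2\leq Sd$ can send $\frac d2\log(1+S)+\epsilon d$ nats, from which the receiver builds a vector whose law is exponentially close in $d$, in total variation, to $\mathcal N(x,I_d)$.
\end{lemma}
\begin{IEEEproof}
The seed provides independent $y_1,y_2,\ldots\sim\mathcal N(0,(1+S)I_d)$. Let $p$ be the density of $\mathcal N(x,I_d)$ with respect to this law, and $P=(1+S)^{d/2}e^{\epsilon d/2}$. We have
\begin{equation*}
\log p(y)=\frac d2\log(1+S)+\frac{\|y\|^2}{2(1+S)}-\frac{\|y-x\|^2}2,
\end{equation*}
so the event $\{p>P\}$ is exponentially unlikely under $\mathcal N(x,I_d)$. The sensor accepts $y_i$ with probability $p(y_i)1\{p(y_i)\leq P\}/P$ and sends the first accepted index. The selected vector has law $\mathcal N(x,I_d)$ conditioned on $\{p\leq P\}$. Its index exceeds $Pe^{\epsilon d/2}$ with probability at most $\exp(-e^{\epsilon d/2}/2)$.
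\end{IEEEproof}

When $\max_j|u_j|\to0$, any prescribed $d$ entries of $x_j$, with $d$ proportional to $N$, have squared norm at most $(1+\epsilon)d$ except with exponentially small probability. We may therefore treat the channels below as exactly Gaussian.

\subsection{Parallel algorithm}

Suppose that $\omega^2\kappa(c,\beta)>1$. By continuity, there are $t<1/c$ and $s>0$ such that $\frac t2\log(1+s)<\beta$ and $t\omega^2r^2>1$, where $r=s/(1+s)$. Each sensor keeps its first $m=\lfloor tN\rfloor$ samples, multiplies them by $\sqrt s$, and sends them by Lemma \ref{lm:sim}. This type of code is used for two terminals in \cite{ZB}. After division by $\sqrt{1+s}$, the decision unit holds $m$ samples of $\mathcal N(0,I_N)$ under $\mathcal H_0$, and of $\mathcal N(0,I_N+\omega r\,uu^\trans)$ under $\mathcal H_1$. It thresholds the largest eigenvalue and outputs the associated eigenvector, as in \cite{CH}. By {\bf F1}, diagnosis is feasible. This completes the proof of Theorem \ref{th:par}.

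\subsection{Interactive algorithm}

All constants in this subsection are absolute. Since $c<\omega^4$, we may discard samples and assume $n=\lfloor N/\omega^4\rfloor$. Let $\ell\in(1,2]$ and $s=\ell^2N/(2\omega^2n)$, so that $s\leq1$ for small $\omega$.
\begin{enumerate}
\item The sensors publish $Y=\sqrt sX+\Xi_1$, with $\Xi_1$ standard Gaussian. Up to an arbitrarily small rate, this costs $\frac n2\log(1+s)\leq\ell^2N/(4\omega^2)$ nats each.
\item Let the columns of $O\in\RR^{n\times N}$ be an orthonormal basis of the row space of $Y$. The sensors publish $\hat X=XO+\omega\Xi_2$, with $\Xi_2$ standard Gaussian. By Lemma \ref{lm:sim} with $d=N$ and $S=2\omega^{-6}$, this costs $O(N\log(1/\omega))$ nats each.
\end{enumerate}
The decision unit forms
\begin{equation*}
T=\hat X(YO)^\trans=\sqrt s\,XX^\trans+(XX^\trans)^{1/2}\Xi+\omega\,\Xi_2(YO)^\trans,
\end{equation*}
where $\Xi=(XX^\trans)^{-1/2}X\Xi_1^\trans$ is $N\times N$ standard Gaussian. By the standard bounds on the singular values of Gaussian matrices \cite{DS}, except with exponentially small probability,
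\begin{equation*}
\Bigl\|\frac1nXX^\trans-I_N-\omega uu^\trans\Bigr\|\leq C\omega^2,\qquad\|Y\|\leq C\sqrt n,\qquad\|\Xi\|+\|\Xi_2\|\leq C\sqrt N .
\end{equation*}
Since $\sqrt{2sn/N}=\ell/\omega$, it follows that
\begin{equation*}
A:=\frac{T+T^\trans}{\sqrt{2nN}}-\frac\ell\omega I_N=\ell\,uu^\trans+\frac{\Xi+\Xi^\trans}{\sqrt{2N}}+E,\qquad\|E\|\leq C_1\omega .
\end{equation*}
The same holds under $\mathcal H_0$ with $u=0$. Choose $\ell=1+O(\sqrt\omega)$ such that $\ell+1/\ell=2+4C_1\omega$. The decision unit rejects $\mathcal H_0$ when the largest eigenvalue of $A$ exceeds $2+2C_1\omega$, and outputs the associated eigenvector $\hat u$. The false alarm rate is exponentially small. Under $\mathcal H_1$, {\bf F2} gives, with probability tending to one,
\begin{equation*}
2+3C_1\omega-o(1)\leq\hat u^\trans A\hat u\leq\ell(\hat u\cdot u)^2+2+C_1\omega+o(1).
\end{equation*}
The test then rejects $\mathcal H_0$, and $(\hat u\cdot u)^2\geq C_1\omega-o(1)$. The total rate is $(1+O(\sqrt\omega))/(4\omega^2)$. This proves Theorem \ref{th:int}(ii).

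\subsection{Design values}

When samples are plentiful, separate encoders need $1.77\,N/\omega^2$ bits per sensor. They should use about $1.95\,N/\omega^2$ samples at $0.91$ bit each, and further samples do not lower the critical rate. For weak failures, interaction lowers the requirement to $0.36\,N/\omega^2$ bits per sensor. The scheme is then different: many samples are described very coarsely, and each sensor correlates the descriptions of the others with its own unquantized record.

\section{Conclusion}
\label{sec:concl}

We have found the phase transition of the rank-one spiked model when the rows of the data matrix are held by rate-limited sensors. It is exact for all parameters when the sensors encode separately, and exact to leading order for weak failures when they interact freely. In both cases, a spectral method applied to Gaussian quantizations attains the best threshold over all codes and decision rules.

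Three questions are not settled here. For a fixed large $\omega$, we have no converse for interactive protocols. Below the thresholds, we have excluded exponentially small false alarm rates, but not rates that decay more slowly. Above the thresholds, we have not determined the best achievable value of $(\hat u\cdot u)^2$.

\appendices

\section{Proofs of the lemmas of Section \ref{sec:main}}

\subsection{Proof of Lemma \ref{lm:gauss}}
\label{anx:gauss}

Put $y=\EE[a\mid\Pi]$, $b=a-y$ and $b'=a'-y$. Given $\Pi$, the vectors $b,b'$ are independent with a common law $\nu$ of covariance $\theta(I_n-W)$. By \eqref{eq:pin}, the Frobenius norm of this covariance tends to zero in $L^2$. Hence $b\cdot b'$, $y\cdot b$ and $y\cdot b'$ tend to zero in probability. The squared norms of $y,b,b'$ have bounded exponential moments of every order.

Let $\eta_N$ be the image of $\mu$ by the map $x\mapsto(y\cdot x,\,b\cdot x,\,b'\cdot x)$. The measure $\mu$ is independent of $(y,b,b')$ and has mean $\gamma$, so $\eta_N$ is regular by Jensen's inequality. We show that, almost surely, the coordinates $\xi_1,\xi_2,\xi_3$ are independent under any limit point, and $\xi_1$ is Gaussian. Point masses count as Gaussian.

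{\it Step 1: $\xi_1+\xi_2$ is Gaussian.} Let $\bar x$ be the mean of $\mu$, let $x,x'$ be independent samples of $\mu$, and write $\tilde x=x-\bar x$, $\tilde x'=x'-\bar x$ and $\varsigma=\theta\tr\Cov(\mu)$. By \eqref{eq:pin}, $\theta\tilde x\cdot\tilde x'$ and $\theta\bar x\cdot\tilde x$ tend to zero in probability. Moreover $\EE|\|x\|^2-n|=O(\sqrt n)$, and
\begin{equation*}
\theta\|\tilde x\|^2-\varsigma=\theta\Bigl(\|x\|^2-\int\|w\|^2d\mu(w)-2\bar x\cdot\tilde x\Bigr)\probto0 .
\end{equation*}
The vector $a$ is $\mathcal N(0,\theta I_n)$ and independent of $\mu$. Integrating over it, for every real $t$,
\begin{equation*}
\EE\Bigl|\int e^{\imath ta\cdot\tilde x}d\mu-e^{-t^2\varsigma/2}\Bigr|^2
=\EE\Bigl[e^{-t^2\theta\|\tilde x-\tilde x'\|^2/2}-2e^{-t^2(\varsigma+\theta\|\tilde x\|^2)/2}+e^{-t^2\varsigma}\Bigr]\to0 .
\end{equation*}
Since $a=y+b$, the claim follows. This is the argument of \cite{Sud}.

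{\it Step 2: the coordinates are independent.} Fix a real $t$ and condition on $\Pi$. Realize the noisy observation of the test sensor as $(rx+B_r)_{r\leq s}$, with $B$ a Brownian motion in $\RR^n$. Let $\mathcal G_s$ be generated by this path, the index and the message. Consider the random unit vector
\begin{equation*}
\psi=\bigl(h\mapsto e^{\imath th\cdot x}\bigr)\in L^2(\nu).
\end{equation*}
Let $\Gamma_s$ be its covariance operator given $\mathcal G_s$, and $V(s)=\EE_{\rm t}\tr\Gamma_s\in[0,1]$.

For $\lambda>0$, the increment of the path on $[s,s+\lambda]$ reveals $x+g/\sqrt\lambda$, where $g\sim\gamma$ is independent of $(x,\mathcal G_s)$. The function
\begin{equation*}
\hat\psi(h)=\exp\Bigl(\imath th\cdot(x+g/\sqrt\lambda)+\frac{t^2\|h\|^2}{2\lambda}\Bigr)
\end{equation*}
is then an unbiased estimate of $\psi$. Given $(x,\mathcal G_s)$, its covariance kernel is $\psi(h)\overline{\psi(h')}(e^{t^2h\cdot h'/\lambda}-1)$. The norm of the corresponding operator is at most
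\begin{equation*}
\chi=\Bigl(\iint\bigl(e^{t^2h\cdot h'/\lambda}-1\bigr)^2d\nu(h)d\nu(h')\Bigr)^{1/2},
\end{equation*}
and $\EE\chi\to0$ because $b\cdot b'\probto0$. Along a leading eigenvector of $\Gamma_s$, the conditional variance of $\psi$ thus falls from $\|\Gamma_s\|$ at time $s$ to at most $\chi$, on average, at time $s+\lambda$. Along the orthogonal directions, it does not increase on average. Therefore
\begin{equation*}
V(s)-V(s+\lambda)\geq\EE_{\rm t}\|\Gamma_s\|-\chi .
\end{equation*}
Averaging over $s\in[0,\delta]$ and over $\Pi$ gives $\EE\|\Gamma_s\|\leq\lambda/\delta+o(1)$. Since $\lambda$ is arbitrary, $\EE\|\Gamma_s\|\to0$.

For any function $F$ with $|F|\leq1$, we have $\int|\Cov_\mu(e^{\imath th\cdot x},F(x))|^2d\nu(h)\leq\|\Gamma_s\|$. Take $F(x)=\exp(\imath(t_1y+t_3b')\cdot x)$. As $b$ has law $\nu$ given $(\Pi,b',\mu)$, we conclude that $\xi_2$ is independent of $(\xi_1,\xi_3)$ in the limit. By symmetry, $\xi_3$ is independent of $(\xi_1,\xi_2)$.

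{\it Step 3: conclusion.} Cram\'er's theorem \cite{Cra} states that if a sum of two independent real variables is Gaussian, then both are Gaussian. Hence $\xi_1$ is Gaussian. By Remark \ref{rk:reg},
\begin{equation*}
\log\frac{M_\mu(\tau a+\tau'a')}{M_\mu(\tau a)M_\mu(\tau'a')}-\tau\tau'\,y^\trans\Cov(\mu)\,y\probto0 .
\end{equation*}
Since $a\cdot a'-\|y\|^2\probto0$, this proves the lemma with $y^\trans Qy$ in place of $\theta\langle Q,W\rangle$. Finally, $yy^\trans-\theta W=\theta\,\EE[vv^\trans-I_n\mid\Pi]$, and $Q$ is independent of $(v,\Pi)$. Thus
\begin{equation*}
\EE\bigl(y^\trans Qy-\theta\langle Q,W\rangle\bigr)^2\leq2\theta^2\,\EE\|Q\|_F^2\to0 .
\end{equation*}

\subsection{Proof of Lemma \ref{lm:types}}
\label{anx:types}

{\it Construction and proof of (i).} The argument is a weak regularity lemma in the spirit of \cite{FK}. By \eqref{eq:pin}, $\EE\|Q\|_F^2$ and $\EE\|W\|_F^2$ are at most $CN$. Fix an integer $k$, and let $\mathcal P$ be the projection, in the space of matrices, on $k$ leading eigenvectors of the operator $\EE[W\otimes W]$. For any random matrix $A$ independent of $W$,
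\begin{equation*}
\EE\langle A-\mathcal PA,W\rangle^2\leq\frac{CN}k\,\EE\|A\|_F^2 .
\end{equation*}
In the range of $\mathcal P$, partition the ball of radius $k\sqrt N$ into cells of diameter at most $\sqrt N/k$, and let its complement be one more cell. The number of cells depends only on $k$. Let $T$ be the cell containing $\mathcal PQ$, and $Q_T=\EE[Q\mid T]$. Then $\EE\|\mathcal P(Q-Q_T)\|_F\leq C\sqrt N/k$, so that
\begin{equation*}
\theta\,\EE|\langle Q-Q_T,W\rangle|\leq Ck^{-1/2}.
\end{equation*}
The same construction with the roles exchanged gives a function $T'$ of $\Pi$ such that $W_{T'}=\EE[W\mid T']$ satisfies $\theta\,\EE|\langle Q_T,W-W_{T'}\rangle|\leq Ck^{-1/2}$.

Call a value of $T$ or $T'$ {\it heavy} if its probability is at least $p_0$. Let $\bar Q=Q_T$ and $\bar W=W_{T'}$ on heavy values, and let them be zero otherwise. Taking $k$ large and then $p_0$ small, both independent of $N$, gives (i).

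{\it Proof of (ii).} Fix a heavy value $t$ of $T$. With $\bar x$ the mean of $\mu$, we have $Q_t=J-\Delta$, where
\begin{equation*}
J=\EE[\bar x\bar x^\trans\mid T=t]\succeq0,\qquad\Delta=\EE[xx^\trans-I_n\mid T=t].
\end{equation*}
Since $x^\trans Ax$ has variance $2\|A\|_F^2$ for symmetric $A$, we have $\|\Delta\|_F^2\leq2/p_0$. The eigenvalues $r_i$ of $Q_t$ are at most one. The negative ones have a sum of squares at most $\|\Delta\|_F^2=O(1)$, hence a sum $O(\sqrt n)$. The same remarks apply to the heavy values of $W_{T'}$, which gives the bound on $\bar W$.

We now use the rate. Given the index $j$ and the time $s$, let $p(m,o\mid x)$ be the conditional density of the message $m$ and of $o=\sqrt sx+g$. The reference measure is the product of the uniform law on the message set and of $\gamma$. Let $p(m,o)$ be the marginal density, so that $d\mu/d\gamma=p(m,o\mid x)/p(m,o)$. At the realized values,
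\begin{equation*}
\log p(m,o\mid x)\leq\beta N+\frac s2\|x\|^2+\sqrt s\,x\cdot g,\qquad\EE\bigl(-\log p(m,o)\bigr)_+\leq\EE\frac1{p(m,o)}\leq1 .
\end{equation*}
It follows that $\EE[\KL(\mu\|\gamma)\mid T=t]\leq\beta N+\delta n/2+O(\sqrt N)$. On the other hand, the Gaussian maximum entropy bound and the concavity of $\log\det$ give
\begin{equation*}
\EE[\KL(\mu\|\gamma)\mid T=t]\geq-\frac12\log\det(I_n-Q_t)+\frac12\tr\Delta .
\end{equation*}
Thus the numbers $R_i=-\frac12\log(1-(r_i)_+)$ have a sum at most $(\beta+\delta/c)N$.

The function $\varphi(R)=(1-e^{-2R})^2$ is increasing, and is convex and then concave on $[0,\infty)$. Its least concave majorant is therefore $\bar\varphi(R)=\max_{0<w\leq1}w\varphi(R/w)$. By Jensen's inequality,
\begin{equation*}
\|Q_t\|_F^2=\sum_i\varphi(R_i)+O(1)\leq n\,\bar\varphi\Bigl(\frac{(\beta+\delta/c)N}n\Bigr)+O(1)=N\kappa_\delta+o(N).
\end{equation*}

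{\it Proof of (iii).} Fix a heavy value $t'$ of $T'$ and write $W_{t'}=J-\Delta$ as above, now with $J=\EE[vv'^\trans\mid T'=t']$ and $\Delta=\EE[vv^\trans-I_n\mid T'=t']$. Given $T'=t'$, the second moment matrix of $(v,v')\in\RR^{2n}$ has the eigenvalues of $I_n+\Delta+J$ and $I_n+\Delta-J$. A law with second moment matrix $S$ has relative entropy at least $\frac12\tr(S-I-\log S)$ with respect to the standard Gaussian. Using $w-\log(1+w)\geq w^2/2-w^3/3$ for $w>-1$, the conditional law of $(v,v')$ has relative entropy with respect to $\gamma\otimes\gamma$ at least
\begin{equation*}
\frac12\|J\|_F^2-\tr\Delta J^2-\frac13\tr\Delta^3=\frac12\|W_{t'}\|_F^2+O(\sqrt n).
\end{equation*}
Here we used $0\preceq J\preceq I_n+\Delta$ and $\|\Delta\|_F=O(1)$. For the other values of $T'$, this relative entropy is nonnegative. Its average over $T'$ equals $I(v;v')+I(v,v';T')$, and the last term is bounded. This proves (iii).

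\subsection{Proof of Lemma \ref{lm:pin}}
\label{anx:pin}

Let $\Pi_0$ be the original transcript. Given $\Pi_k$, perform the following round. Fresh common randomness is used to draw $(\sigma',v')$ from the law of $(\sigma,v)$ given $\Pi_k$. Each sensor then publishes $[a'_j\cdot x_j]$, where $[\cdot]$ denotes clipping to $[-N,N]$ and rounding to a multiple of $1/N$. Let $\Pi_{k+1}$ consist of $\Pi_k$, the fresh randomness and the published numbers. The continued protocol stops after $k$ rounds, where $k$ is uniform on $\{0,\ldots,\lfloor\sqrt N\rfloor\}$ and is part of the seed. It costs $O(\sqrt N\log N)$ more bits per sensor.

Take $j$ uniform, and let $\eta_N$ be the image of $\mu_j$ by $x\mapsto(a_j\cdot x,\,a'_j\cdot x)$. We first check that $\eta_N$ is regular. Fix $(\sigma,v)$, and let $\tilde\EE$ refer to the model in which $x_j\sim\gamma$ and the other rows are unchanged. In that model, $x_j$ has law $\mu_j$ given $\Pi$. By \eqref{eq:prod}, the true law of $\Pi$ has density $f_{\mu_j}(a_j)$ with respect to its law in that model. The Cauchy--Schwarz and Jensen inequalities give, for $p\geq1$,
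\begin{equation*}
\EE[M_j(ta_j)^p\mid\sigma,v]=\tilde\EE\bigl[f_{\mu_j}(a_j)M_j(ta_j)^p\bigr]\leq e^{(1+p^2t^2)\|a_j\|^2}.
\end{equation*}
The right side has bounded expectation. The variable $M_j(ta'_j)$ has the same law as $M_j(ta_j)$, so $\eta_N$ is regular.

Fix reals $s,t$. The sequence $U_k=\EE[e^{\imath sa_j\cdot x_j}\mid\sigma,v,\Pi_k]$ is a martingale bounded by one. For our random $k$, it follows that $\EE|U_{k+1}-U_k|^2\leq N^{-1/2}$. The pair $(\sigma',v')$ drawn in round $k+1$ is a replica for $\Pi_k$. Given $(\sigma,v,\sigma',v',\Pi_k)$, the vector $x_j$ has law proportional to $e^{a_j\cdot x}d\mu_j(x)$. Since $e^{\imath t[a'_j\cdot x_j]}$ is a function of $\Pi_{k+1}$ of modulus one, its covariance with $e^{\imath sa_j\cdot x_j}$ under this law is bounded by the conditional expectation of $|U_{k+1}-U_k|$. This covariance therefore tends to zero in $L^1$.

By regularity, clipping and rounding have no effect in the limit. Hence, for every limit point $\eta$, the measure $e^{\xi_1}d\eta(\xi)$ is almost surely a product measure, and so is $\eta$. For a product measure,
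\begin{equation*}
\int e^{\xi_1+\xi_2}d\eta=\int e^{\xi_1}d\eta\int e^{\xi_2}d\eta,\qquad\frac{\int\xi_2e^{\xi_1}d\eta}{\int e^{\xi_1}d\eta}=\int\xi_2\,d\eta .
\end{equation*}
Remark \ref{rk:reg} now gives \eqref{eq:pin1} and \eqref{eq:pin2}.

\subsection{Proof of Lemma \ref{lm:norm}}
\label{anx:norm}

Condition on $(\sigma,v)$ and on the seed. The protocol partitions the values of the standard Gaussian matrix $Z$ into product sets $A_1\times\cdots\times A_N$. For such a set of positive measure, let $B_j=-\log\gamma(A_j)$, and let $\tilde z_j$ be the Gaussian barycenter of $A_j$. The $\tilde z_j$ are the rows of $\tilde Z=\EE[Z\mid\sigma,v,\Pi]$.

When all rows but the $j$th are fixed, at most $e^{(\beta+o(1))N}$ transcripts can occur, each with probability $\gamma(A_j)$. Hence $\EE e^{B_j}\leq e^{(\beta+o(1))N}$. There is thus a deterministic $B=(\beta+o(1))N$ such that $\max_jB_j\leq B$ with probability tending to one.

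For $|r|<1$, write $T_rF(g)=\int F(rg+\sqrt{1-r^2}w)\,d\gamma(w)$. Borell's reverse hypercontractive inequality \cite{Bor}, with exponents $0$ and $1-r^2$, gives for every Borel set $A$
\begin{equation}
\label{eq:borell}
\int\log T_r1_A\,d\gamma\geq\frac{\log\gamma(A)}{1-r^2}.
\end{equation}
Fix $k\in\RR^N$ and define $r_j\in(-1,1)$ by $k_j=r_j/(1-r_j^2)$. Consider the auxiliary law under which the rows of $Z$ are $r_jg+(1-r_j^2)^{1/2}w_j$, with $g,w_1,\ldots,w_N\sim\gamma$ independent. Let $\Lambda$ be the ratio of the probability of $A_1\times\cdots\times A_N$ under this law to its true probability. Then $\EE\Lambda\leq1$.

For any $h\in\RR^n$, shifting $g$ by $h$ and applying Jensen's inequality, then \eqref{eq:borell}, we get
\begin{align*}
\log\Lambda&\geq-\frac{\|h\|^2}2+\sum_j\Bigl(\int\log T_{r_j}1_{A_j-r_jh}\,d\gamma+B_j\Bigr)\\
&\geq-\frac{\|h\|^2}2+\sum_j\Bigl(\frac{\log\gamma(A_j-r_jh)}{1-r_j^2}+B_j\Bigr).
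\end{align*}
Jensen's inequality also gives $\log\gamma(A_j-r_jh)\geq-B_j+r_jh\cdot\tilde z_j-r_j^2\|h\|^2/2$. Since $r_j^2/(1-r_j^2)\leq k_j^2$,
\begin{equation*}
\log\Lambda\geq h\cdot\tilde Z^\trans k-\frac{1+\|k\|^2}2\|h\|^2-\sum_jk_j^2B_j .
\end{equation*}
Optimizing over $h$ for each product set, we obtain
\begin{equation}
\label{eq:exp}
\EE\exp\Bigl(\frac{\|\tilde Z^\trans k\|^2}{2(1+\|k\|^2)}-\sum_jk_j^2B_j\Bigr)\leq1 .
\end{equation}

Let $t=N\log(4/\omega)$ and $k=\sqrt{t/B}\,e$, with $e$ a unit vector. By \eqref{eq:exp} and Markov's inequality,
\begin{equation*}
\PP\Bigl(\max_jB_j\leq B,\ \|\tilde Z^\trans e\|^2>2(\sqrt B+\sqrt t)^2\Bigr)\leq e^{-t}.
\end{equation*}
The unit sphere of $\RR^N$ has an $\omega$-net with at most $(3/\omega)^N$ points, and $(1-\omega)\|\tilde Z\|$ is at most the maximum of $\|\tilde Z^\trans e\|$ over this net. A union bound shows that $\|\tilde Z\|^2\leq(z+o(1))N$ with probability tending to one.

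Finally, $\|\tilde Z\|^2/N$ is bounded in $L^2$, because $\|Z\|^2/N$ is. Therefore $\EE(\|\tilde Z\|^2-zN)_+=o(N)$. As $\bar Z=\EE[\tilde Z\mid\Pi]$, the lemma follows by convexity.

\end{document}
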